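\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\CC}{\mathscr{C}}

\title{A short proof of Schleischitz's theorem on polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J13, 11J82, 11J83}

\begin{document}

\begin{abstract}
Schleischitz determined the points of a rational polynomial curve that are simultaneously approximable with exponent $\lambda$, provided that $\lambda$ exceeds every gap $d_j-d_{j-1}$ between consecutive degrees. We give a self-contained proof of about one page. It also gives a stronger theorem: it is enough that $\lambda$ exceed every relative gap $(d_j-d_{j-1})/d_{j-1}$. This threshold is optimal whenever each degree is at most twice the preceding one.
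\end{abstract}

\maketitle

\section{Introduction}

Write $\|\cdot\|$ for the distance to the nearest integer. For $\lambda>0$, let $\HH^n_\lambda$ be the set of $\xi\in\R^n$ such that, for every $\varepsilon>0$, there are infinitely many positive integers $q$ with
\begin{equation}\label{eq:def}
\max_{1\le j\le n}\|q\xi_j\|\le q^{-\lambda+\varepsilon}.
\end{equation}
Throughout, $P=(P_1,\dots,P_k)$ is a tuple of polynomials in $\Q[X]$ with $P_1=X$ and with degrees
\[
1=d_1\le d_2\le\dots\le d_k=d,\qquad d\ge2.
\]
It parametrizes the curve $\CC=P(\R)\subset\R^k$. Put
\[
t=\max_{2\le j\le k}(d_j-d_{j-1}),\qquad \rho=\max_{2\le j\le k}\frac{d_j}{d_{j-1}}.
\]
The condition $d\ge2$ is equivalent to $t\ge1$. The main theorem of \cite{S} is the following.

\begin{theoremA}[{Schleischitz \cite[Theorem 2.1]{S}}]
For every $\lambda>t$,
\begin{equation}\label{eq:main}
\{\zeta\in\R: P(\zeta)\in\HH^k_\lambda\}=\HH^1_{d\lambda+d-1}.
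\end{equation}
\end{theoremA}

The left side is the projection of $\CC\cap\HH^k_\lambda$ to the first coordinate, written $\Pi_1(\CC\cap\HH^k_\lambda)$ in \cite{S}.

\subsection*{Earlier work}
Budarina, Dickinson and Levesley \cite{BDL} found the Hausdorff dimension of $\CC\cap\HH^k_\lambda$ for $\lambda>d-1$, by showing that the approximating rational points then lie on $\CC$. Tiljeset \cite{T} extended their method to polynomials in several variables.

For the Veronese curve $(X,X^2,\dots,X^k)$, Bugeaud \cite{B} proved the inclusion $\supseteq$ in \eqref{eq:main}, and Schleischitz \cite{S0} proved equality for $\lambda>1$. Badziahin and Bugeaud \cite[Section 5]{BB} gave a shorter proof for that curve. They also obtained its dimension formula for $\lambda\ge(k+4)/(3k)$.

For general $P$, the best range known to us is that of Theorem A, and the only proof known to us is the one in \cite{S}. The extension to products of curves in \cite{S1} quotes the key lemma of that proof and keeps the threshold $t$.

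\subsection*{What is new}
We give a simpler proof, which establishes the following stronger statement.

\begin{theorem}\label{thm}
The identity \eqref{eq:main} holds for every $\lambda>\rho-1$.
\end{theorem}

This contains Theorem A, because
\[
\rho-1=\max_{2\le j\le k}\frac{d_j-d_{j-1}}{d_{j-1}}\le t.
\]
For the curve $(X,X^2,X^4,\dots,X^{2^m})$, for example, the range $\lambda>2^{m-1}$ becomes $\lambda>1$.

Section \ref{sec:proof} contains the whole proof and uses no outside result. Section \ref{sec:compare} compares it with the earlier proofs. Section \ref{sec:cons} treats Hausdorff dimension and optimality.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Let $|\cdot|$ be the maximum norm, and let $H(x)$ be the least common denominator of the coordinates of $x\in\Q^n$. The irrationality exponent of $\xi\in\R^n\setminus\Q^n$ is
\[
\mu(\xi)=\limsup_{x\in\Q^n,\ x\to\xi}\ \frac{-\log|\xi-x|}{\log H(x)}.
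\]
Note that $H(x)\to\infty$ as $x\to\xi$. Dividing \eqref{eq:def} by $q$ shows that
\begin{equation}\label{eq:dict}
\xi\in\HH^n_\lambda\iff\mu(\xi)\ge1+\lambda.
\end{equation}
(For $\Rightarrow$, use $H(p/q)\le q$ for $p\in\Z^n$. For $\Leftarrow$, take $q=H(x)$.)

A rational $\zeta$ belongs to both sides of \eqref{eq:main}, so let $\zeta$ be irrational. We shall prove that
\begin{equation}\label{eq:key}
\frac{\mu(\zeta)}{d}\ \le\ \mu(P(\zeta))\ \le\ \max\Big\{\frac{\mu(\zeta)}{d},\ \rho\Big\}.
\end{equation}
If $1+\lambda>\rho$, this shows that $\mu(P(\zeta))\ge1+\lambda$ if and only if $\mu(\zeta)\ge d(1+\lambda)$. By \eqref{eq:dict}, that is the theorem.

\medskip
\noindent\textbf{Step 1: we may assume that every $P_j$ is monic and lies in $\Z[X]$.}
Multiplying coordinates by fixed nonzero rationals does not change $\mu$, since it permutes $\Q^n$ and changes distances and $H$ by bounded factors. So divide each $P_j$ by its leading coefficient, and let $N$ be a common denominator of all the resulting coefficients. Then replace
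\[
P_j(X)\ \text{ by }\ N^{d_j}P_j(X/N),\qquad\text{and}\qquad\zeta\ \text{ by }\ N\zeta.
\]
This multiplies $P_j(\zeta)$ by $N^{d_j}$, so no term of \eqref{eq:key} changes. The new polynomials are monic with integer coefficients, and $P_1$ is still $X$.

For a reduced fraction $a/b$ with $b\ge1$, the integer $b^{d_j}P_j(a/b)$ is now congruent to $a^{d_j}$ modulo $b$, so it is coprime to $b$. Therefore
\begin{equation}\label{eq:den}
P_j(a/b)\ \text{ has denominator exactly }\ b^{d_j}.
\end{equation}
Fix $L$ with $|P(\zeta)-P(u)|\le L|\zeta-u|$ for $|\zeta-u|\le1$. We split the rational points $x$ with $|P(\zeta)-x|\le1$ into two classes.

\medskip
\noindent\textbf{Step 2: points on the curve.}
These have the form $x=P(r)$ with $r\in\Q$. By \eqref{eq:den} and $P_1=X$,
\[
H(x)=H(r)^d,\qquad|\zeta-r|\le|P(\zeta)-x|\le L|\zeta-r|.
\]
So the upper limit defining $\mu(P(\zeta))$, restricted to these points, equals $\mu(\zeta)/d$.

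\medskip
\noindent\textbf{Step 3: points off the curve.}
Put $q=H(x)$ and write $x_1=a/b$ in lowest terms. Let $j\ge2$ be the first index with $x_j\ne P_j(x_1)$. The preceding coordinate $x_{j-1}=P_{j-1}(x_1)$ has denominator $b^{d_{j-1}}$ by \eqref{eq:den}, so $b^{d_{j-1}}$ divides $q$. Hence the distinct rationals $x_j$ and $P_j(x_1)$ have the common denominator
\[
q\,b^{\,d_j-d_{j-1}}\ \le\ q\cdot q^{(d_j-d_{j-1})/d_{j-1}}\ \le\ q^{\rho}.
\]
It follows that
\[
q^{-\rho}\le|x_j-P_j(x_1)|\le|x_j-P_j(\zeta)|+|P_j(\zeta)-P_j(x_1)|\le(1+L)\,|P(\zeta)-x|.
\]
So the upper limit restricted to these points is at most $\rho$.

\medskip
The exponent $\mu(P(\zeta))$ is the larger of the two restricted upper limits. This proves \eqref{eq:key} and the theorem. \qed

\section{Comparison with the earlier proofs}\label{sec:compare}

The proof in \cite{S} treats the two inclusions separately. One is derived from Bugeaud's lemma \cite[Lemmas 1.1 and 1.2]{S}. The other combines a lemma on continued fractions \cite[Lemma 3.1]{S} with a divisibility lemma \cite[Lemma 3.3]{S}.

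The divisibility lemma carries most of the work. For integer polynomials, it shows that the denominator of a good approximation is divisible by $(b/\gcd(b,\Delta))^d$, where $\Delta$ is the product of the absolute values of the leading coefficients. Its proof splits $b$ into three coprime factors and compares prime multiplicities in each. The loss caused by $\Delta$ is then carried through a final computation of exponents.

Two changes remove these steps.
\begin{enumerate}
\item \emph{We rescale the parameter as well as the coordinates.} All the arithmetic of leading coefficients then reduces to \eqref{eq:den}. Schleischitz notes that the monic case is less technical \cite[Remark 3.6]{S}, but neither \cite{S} nor \cite{S1} reduces the general case to it.
\item \emph{We sort rational points by whether they lie on $\CC$.} Those on $\CC$ have exactly known denominators, which handles both inclusions at once. For those off $\CC$, one comparison of two fractions suffices. Continued fractions, Bugeaud's lemma and the final computation of exponents are no longer needed, so the argument is shorter even for monic polynomials.
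\end{enumerate}
The better threshold costs nothing extra. It comes from using $b^{d_{j-1}}\le q$ where \cite{S} uses $b\le q$.

Several ingredients are borrowed. The substitution in Step 1 is the classical one that turns an algebraic number into an algebraic integer. The distinction between points on and off the curve, together with the study of denominators on the curve, is the strategy of \cite{BDL}. There the lower bound for points off the curve is of order $q^{-d}$, where Step 3 gives $q^{-\rho}$. Our use of the first incorrect coordinate adapts Schleischitz's use of the first index at which a divisibility fails \cite[Lemma 3.3]{S}. The shorter proof in \cite{BB} covers only the Veronese curve, for which Step 1 is unnecessary and Steps 2 and 3 apply with $\rho=2$.

\section{Hausdorff dimension and optimality}\label{sec:cons}

The next corollary uses the Jarn\'ik--Besicovitch theorem \cite{J}: for $\nu\ge1$, the set $\HH^1_\nu$ has Hausdorff dimension $2/(1+\nu)$.

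\begin{corollary}\label{cor}
Let $s\le k$ satisfy $d_s\ge2$, and suppose that $1+\lambda>d_j/d_{j-1}$ for $2\le j\le s$. Then
\[
\HH^1_{d\lambda+d-1}\subseteq\{\zeta\in\R:P(\zeta)\in\HH^k_\lambda\}\subseteq\HH^1_{d_s\lambda+d_s-1}
\]
and
\[
\frac{2}{d(1+\lambda)}\le\dim(\CC\cap\HH^k_\lambda)\le\frac{2}{d_s(1+\lambda)}.
\]
In particular, $\dim(\CC\cap\HH^k_\lambda)=2/(d(1+\lambda))$ for every $\lambda>\rho-1$.
\end{corollary}

\begin{proof}
The first inclusion is trivial for rational $\zeta$, and otherwise follows from the first inequality in \eqref{eq:key}. For the second, apply Theorem \ref{thm} to $(P_1,\dots,P_s)$. The hypothesis forces $\lambda>1$, as one sees by taking the first $j$ with $d_j\ge2$. The map $P$ is bi-Lipschitz on bounded intervals, so it preserves Hausdorff dimension. The bounds now follow from the Jarn\'ik--Besicovitch theorem. The last assertion is the case $s=k$.
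\end{proof}

This extends \cite[Corollary 2.2 and Theorem 2.5]{S} from gaps to relative gaps. The table lists the successive thresholds for the dimension formula. Its first two rows are examples from \cite{S}.
\[
\begin{array}{l|c|c|c}
(d_1,\dots,d_k)&d-1\ \text{\cite{BDL}}&t\ \text{\cite{S}}&\rho-1\\ \hline
(1,3,3,7,9)&8&4&2\\
(1,3,6,10,15)&14&5&2\\
(1,2,4,\dots,2^m)&2^m-1&2^{m-1}&1
\end{array}
\]

It is suggested in \cite[Section 2.1]{S} that \eqref{eq:main} probably fails for every $\lambda\le t$. Theorem \ref{thm} shows otherwise whenever $\rho-1<t$, that is, whenever the first nonzero gap is smaller than the largest gap.

Finally, we always have $\rho\ge2$, with equality exactly when $d_j\le2d_{j-1}$ for all $j\ge2$. For these curves Theorem \ref{thm} gives the range $\lambda>1$, and this threshold cannot be lowered.

\begin{proposition}
For every $P$, the identity \eqref{eq:main} fails at $\lambda=1$.
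\end{proposition}

\begin{proof}
Write $P_j(\sqrt2)=(u_j+v_j\sqrt2)/M$ with integers $u_j,v_j$ and $M\ge1$. By Dirichlet's theorem, $\|q\sqrt2\|\le1/q$ for infinitely many $q$. For these $q$ we have $\|MqP_j(\sqrt2)\|\le|v_j|/q$ for all $j$, so $P(\sqrt2)\in\HH^k_1$.

On the other hand, if $q\ge1$ and $p$ is the integer nearest to $q\sqrt2$, then
\[
\|q\sqrt2\|=\frac{|2q^2-p^2|}{q\sqrt2+p}\ge\frac1{4q}.
\]
Since $2d-1>1$, it follows that $\sqrt2\notin\HH^1_{2d-1}$.
\end{proof}

We make no claim of optimality when $\rho>2$.

\end{document}
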